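# Non-degenerate almost complex 6-manifolds with at least eight symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the almost complex 6-manifolds with non-degenerate Nijenhuis tensor and 8-dimensional symmetry algebra. They are three flag spaces, a family of homogeneous structures with unipotent isotropy parametrised by a closed disc, and nine cohomogeneity-one families. We also prove that nine symmetries force local homogeneity at every point. Finally, we determine up to finite covering the compact manifolds with at least eight symmetries, without assuming homogeneity. No computer calculation is used.

## 1. Introduction

Throughout, $(M,J)$ is a smooth connected almost complex 6-manifold. It is *non-degenerate*: the Nijenhuis tensor
$$N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$$
is an antilinear isomorphism $\Lambda^2_{\mathbb C}TM\to TM$. A *symmetry* is a vector field preserving $J$. We write $\mathfrak g_p$ for the algebra of germs of symmetries at $p$, and $\mathfrak h_p$ for its isotropy subalgebra.

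### Previous results

- Kruglikov [K] proved that the symmetry dimension is at most 14. Equality holds only for structures locally isomorphic to the $G_2$-invariant ones on $S^6$ and $S^{2,4}$. We call these *flat*.
- Kruglikov and Winther [KW] proved that the next dimension is 10, and that near regular points it is attained only by three homogeneous spaces. They excluded singular orbits when the automorphism *group* has dimension 10. They also showed that regular orbits are open in dimension 9.
- The homogeneous structures with semisimple isotropy are listed in [AKW]. The erratum [KW′] adds a 9-dimensional transitive algebra with solvable isotropy. Both [KW] and [KW′] rely on Maple.
- Compact examples are listed in [KW] for symmetry dimension at least 10, and for dimension 9 assuming homogeneity.

To my knowledge, no classification was known below dimension 9.

### The models

**Type I.** These are $SU(3)/T^2$, $SU(1,2)/T^2$ and $SL(3,\mathbb R)/(\mathbb R\times SO(2))$. The $(1,0)$-space is spanned by the root vectors of three roots with sum zero. They are well-known 3-symmetric spaces [WG].

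**Type II.** Let $\mathfrak a=\mathfrak{sl}_2(\mathbb R)\ltimes\mathfrak{heis}_5$ have basis $E,H,F,U_0,\dots,U_3,Z$ and nonzero brackets
$$
\begin{gathered}
{}[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=H,\quad [U_1,U_2]=-[U_0,U_3]=6Z,\\
[E,U_k]=U_{k+1},\quad [H,U_k]=(2k-3)U_k,\quad [F,U_k]=k(4-k)U_{k-1},
\end{gathered}\tag{1}
$$
where $U_4=0$. Put $\mathfrak b=\langle E+Z,U_3\rangle$. Identify $\mathfrak a/\mathfrak b$ with $\mathbb C^3$ by taking $F,H,2Z$ as the standard basis and $U_0,U_1,U_2$ as its multiples by $i$. Then $E+Z$ acts as $\nu(w)=(0,w_1,w_2)$, and $U_3$ acts as $-3i\nu^2$. For $r,c\in\mathbb C$ set
$$Q_{r,c}(w)=(r\nu+c\nu^2)\bar w,\qquad J_{r,c}=(1+Q_{r,c})\,i\,(1+Q_{r,c})^{-1}.$$
The operator $J_{r,c}$ commutes with $\mathfrak b$. It therefore defines an invariant almost complex structure on the local homogeneous space of $(\mathfrak a,\mathfrak b)$. Type II consists of these structures with $r$ **real**.

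**Type III.** Let $\mathbb A$ be the quaternions $\mathbb H$ or the split quaternions $\mathbb H_s\cong M_2(\mathbb R)$. Take $0\ne b\in\operatorname{Im}\mathbb A$ and $\mu$ from one of nine cases:
$$\mathbb A=\mathbb H,\ b^2=-1,\ \mu\in\{0,\pm1\};\qquad \mathbb A=\mathbb H_s,\ b^2\in\{0,\pm1\},\ \mu\in\{0,1\}.$$
Let $\mathfrak g=\mathfrak h\oplus\mathbb A\oplus\mathbb R\xi$. Here $\mathfrak h=\operatorname{Im}\mathbb A$ acts on $\mathbb A$ by left multiplication and commutes with $\xi$. For $x,y\in\mathbb A$,
$$[x,y]=\tfrac13\mu b^2\operatorname{Im}(x\bar y)+\operatorname{Re}(xb\bar y)\,\xi\ \in\mathfrak h\oplus\mathbb R\xi,\qquad [\xi,x]=\mu\,xb. \tag{2}$$
Let $q(t)$, $t\in I$, be a curve in $\mathbb A$ with $q^2=-1$, such that
$$\beta=\tfrac12(b+qbq)\ne0,\qquad q'-2\mu\beta\neq0. \tag{3}$$
On the product of the local homogeneous space of $(\mathfrak g,\mathfrak h)$ with $I$, define an invariant structure by
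$$Jx=x\,q(t),\qquad J\xi=\partial_t. \tag{4}$$
Both elements in (3) anticommute with $q$. Hence $q'-2\mu\beta=\beta\rho$ for a unique $\rho(t)\in\mathbb R+\mathbb Rq\cong\mathbb C$. Solving this equation for $q$ shows that every nowhere zero complex function $\rho(t)$ occurs locally.

### New results

**Theorem A.** There is an open dense set $M^\circ\subset M$, containing all points where $\mathfrak g_p$ is transitive, with the following property. If $p\in M^\circ$ and $\dim\mathfrak g_p=8$, then the germ of $J$ at $p$ is of type I, of type II with $(r,c)\neq(0,0)$, or of type III.

Conversely, all the models are non-degenerate, and:

1. The three spaces of type I have symmetry dimension exactly 8.
2. $J_{0,0}$ is flat, and every other structure of type II has symmetry dimension exactly 8. Two of them are locally isomorphic if and only if $(r',c')=(\lambda r,\lambda^2c)$ for some $\lambda\in\mathbb R^\times$. The non-flat classes thus form the closed disc $\{r=1\}\cup\{r=0,\ |c|=1\}$.
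3. A structure of type III has symmetry dimension exactly 8 at every point near which it is not locally homogeneous. This includes every point near which $\rho/\bar\rho$ is non-constant.

**Theorem B.** Let $\mathfrak s$ be a Lie algebra of symmetries on $M$, not assumed complete, with $\dim\mathfrak s\ge9$. Then one of the following holds.

- $J$ is flat at every point.
- At every point $p$, the algebra $\mathfrak s$ is transitive and equals $\mathfrak g_p$. Either $\mathfrak s$ is a real form of $\mathfrak{so}_5(\mathbb C)$, or $\dim\mathfrak s=9$ and the isotropy is simple.

This removes the restriction to regular points from the main theorem of [KW]. It also extends the absence of singular orbits from 10-dimensional groups to 9-dimensional algebras. By Theorem A(3), the bound 9 is sharp. We will also see that the example of [KW′] is flat (Corollary 7).

**Theorem C.** If $M$ is compact and $\dim\operatorname{Aut}(M,J)\geq8$, then the Lie algebra of $\operatorname{Aut}(M,J)$ is compact $\mathfrak g_2$, $\mathfrak{sp}(2)$, $\mathfrak{su}(2)^3$, $\mathfrak u(3)$ or $\mathfrak{su}(3)$. A finite cover of $M$ is diffeomorphic to
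$$S^6,\quad \mathbb CP^3,\quad S^3\times S^3,\quad S^5\times S^1\quad\text{or}\quad SU(3)/T^2 .$$
All five manifolds occur.

We use the following consequence of the Morozov–Dynkin description of maximal subalgebras [GOV, Ch. 6].

**(S)** A proper subalgebra of $\mathfrak{so}_5(\mathbb C)$ has dimension at most 7. A proper subalgebra of complex $\mathfrak g_2$ of dimension at least 8 is either $\mathfrak{sl}_3$ or contained in a maximal parabolic. The maximal parabolics have dimension 9 and a 5-dimensional nilradical.

## 2. The isotropy algebra

### An invariant connection

For a $(1,0)$-coframe $\alpha$, define a matrix $C$ by
$$(d\alpha)^{0,2}=C\,(\bar\alpha^2\wedge\bar\alpha^3,\ \bar\alpha^3\wedge\bar\alpha^1,\ \bar\alpha^1\wedge\bar\alpha^2)^t.$$
Non-degeneracy means $\det C\ne0$. As in Bryant [Br, §2.1], replacing $\alpha$ by $g\alpha$ gives
$$C\mapsto(\det\bar g)^{-1}\,gCg^*. \tag{5}$$
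So locally we can arrange $\det C=1$. This determines $\Omega=\alpha^1\wedge\alpha^2\wedge\alpha^3$ up to a cube root of unity. In particular, $M$ has a canonical volume form.

Fix $\Omega$ near a given point. The Hermitian matrix $e^{i\theta}C+e^{-i\theta}C^*$ is invertible at that point for all but finitely many $\theta$ modulo $2\pi$. Fix such a $\theta$, and rescale the matrix to have determinant 1. Near the point we obtain a $K$-structure $P$, with $K=SU(3)$ or $SU(1,2)$ acting on $V=\mathbb C^3$.

Every local isomorphism preserving $J$ and $\Omega$ preserves $P$. In particular all symmetries do. They also preserve the $\mathfrak k$-component $\nabla$ of the Levi-Civita connection. Let $T$ and $R$ be the torsion and curvature of $\nabla$.

Let $\varpi:TP\to\mathfrak k\oplus V$ be the coframe formed by the connection and soldering forms. A symmetry $X$ lifts to a field $\tilde X$ preserving $\varpi$, so it is determined by $j_u(X)=-\varpi_u(\tilde X)$ at one frame $u$. By the structure equations, $j_u$ identifies $\mathfrak g_p$ with a subspace of $\mathfrak k\oplus V$ carrying the bracket
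$$[A+x,B+y]=[A,B]+Ay-Bx-T(x,y)-R(x,y). \tag{6}$$
Under this identification $\mathfrak h_p=\mathfrak g_p\cap\mathfrak k$.

Regard a tensor field $\tau$ as a function on $P$. Its derivative along $\varpi^{-1}(A+x)$ is $\nabla_x\tau-A\tau$. Hence each $A+x\in\mathfrak g_p$ satisfies
$$\nabla_x\tau=A\tau\qquad\text{for all }\tau=\nabla^kT,\ \nabla^kR,\quad k\ge0. \tag{7}$$
On an open dense set the converse holds: every solution of (7) comes from a local symmetry. This is the integrability theorem for Killing generators [Pe, Theorem 2], which goes back to Nomizu [No].

Call $p$ *regular* if, near $p$, this converse holds for some choice of $P$ and the dimensions of the symmetry and isotropy algebras are constant. Regular points form an open dense set. If $\mathfrak g_p$ is transitive, then $p$ is regular for every choice of $P$, because local flows carry $p$ to all nearby points. At a regular point, **$\mathfrak h_p$ is the full annihilator in $\mathfrak k$ of a family of tensors.**

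**Lemma 1.** Let $\mathfrak s$ be an algebra of symmetries with $\dim\mathfrak s\geq 8$ whose orbits near $p$ have constant positive codimension. Then $\dim\mathfrak s=8$, the orbits are locally the level sets of a function $f$ with $df\ne0$, and the isotropy is the full annihilator of $\operatorname{grad}f$ in $\mathfrak k$.

*Proof.* There is a local invariant function $f$ with $df\neq0$, and the isotropy annihilates its gradient. The annihilator in $\mathfrak k$ of any nonzero vector has dimension 3. So $\dim\mathfrak s\le5+3$, and equality gives the rest. ∎

### Annihilators

For $\mathfrak k=\mathfrak{su}(1,2)$, use a basis $e_{-1},e_0,e_1$ whose only nonzero products are $\langle e_{\pm1},e_{\mp1}\rangle=1$ and $\langle e_0,e_0\rangle=-1$. Define elements of $\mathfrak k$ by
$$se_j=je_j,\qquad m=\operatorname{diag}(i,-2i,i),\qquad v:e_{-1}\mapsto e_0\mapsto e_1\mapsto0,\qquad z=iv^2 .$$
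*Weight* will mean eigenvalue of $s$. We have $V=V_{-1}\oplus V_0\oplus V_1$ and $\mathfrak k=\mathfrak k_{-2}\oplus\dots\oplus\mathfrak k_2$. The summands of $\mathfrak k$ have dimensions $1,2,2,2,1$, and $\mathfrak k_0=\langle s,m\rangle$.

The Heisenberg algebra $\mathfrak n=\mathfrak k_1\oplus\mathfrak k_2$ is the annihilator of $e_1$. Put $\mathfrak u=\langle v,z\rangle$. Each nonzero element of $\mathfrak k_j$, $j=1,2$, spans a copy of $\mathfrak{sl}_2$ together with $s$ and an element of $\mathfrak k_{-j}$.

**Lemma 2.** If $p$ is regular and $\dim\mathfrak h_p\ge2$, then one of the following holds.

- $\mathfrak h_p$ is reductive in $\mathfrak k$. It is a Cartan subalgebra, a 3-dimensional simple algebra, a real form of $\mathfrak{gl}_2$, or $\mathfrak k$.
- $\mathfrak k=\mathfrak{su}(1,2)$, and $\mathfrak h_p$ is conjugate to $\langle m,z\rangle$, $\mathfrak u$, $\mathfrak n$ or $\mathbb Rm\ltimes\mathfrak n$.

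*Proof.* Being an annihilator, $\mathfrak h=\mathfrak h_p$ is algebraic. If its unipotent radical is trivial, we get the first list.

Otherwise $\mathfrak h$ lies in a proper parabolic subalgebra. After conjugation, $\mathfrak h=\mathfrak t\ltimes(\mathfrak h\cap\mathfrak n)$, where $\mathfrak h\cap\mathfrak n\ne0$ and $\mathfrak t\subset\mathfrak k_0$ is algebraic. Thus $\mathfrak t$ is $0$, $\mathbb Rm$, $\mathbb Rs$ or $\mathfrak k_0$.

Suppose $s\in\mathfrak h$. Then $\mathfrak h$ contains a nonzero element of $\mathfrak k_1$ or $\mathfrak k_2$, and hence a Borel subalgebra of one of the above copies of $\mathfrak{sl}_2$. A tensor annihilated by a Borel subalgebra of $\mathfrak{sl}_2$ is annihilated by all of $\mathfrak{sl}_2$. So $\mathfrak h$ contains an element of negative weight, a contradiction.

If $\mathfrak t=\mathbb Rm$, then $\mathfrak h\cap\mathfrak n$ is $\mathbb Rz$ or $\mathfrak n$, since $m$ rotates $\mathfrak k_1$. If $\mathfrak t=0$, then $\mathfrak h$ is $\mathfrak n$ or a plane containing $z$. Such a plane can be rotated to $\mathfrak u$. ∎

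**Lemma 3.** A $\mathfrak u$-invariant tensor has only components of weight $\geq0$, and its component of weight 0 is $\mathfrak k$-invariant.

*Proof.* Each component is $\mathfrak u$-invariant, because $\mathfrak u$ is graded. A nonzero component is a highest weight vector for the $\mathfrak{sl}_2$ through $v$, so its weight is non-negative. A component of weight 0 is annihilated by this $\mathfrak{sl}_2$ and by $z$. These generate $\mathfrak k$, since $\mathfrak k/\mathfrak{sl}_2$ is the irreducible 5-dimensional module. ∎

## 3. Transitive algebras: the elementary cases

In this section $\mathfrak g=\mathfrak g_p$ is transitive and $\mathfrak h=\mathfrak h_p$. Non-degeneracy says that the bracket induces isomorphisms $\Lambda^2V^{1,0}\to V^{0,1}$ and $\Lambda^2V^{0,1}\to V^{1,0}$.

**Lemma 4.** If $\mathfrak h_{\mathbb C}\cong\mathfrak{gl}_2$, then $\mathfrak g_{\mathbb C}\cong\mathfrak{so}_5$. If $\mathfrak h$ is a Cartan subalgebra of $\mathfrak k$, then $J$ is of type I. The spaces of type I are non-degenerate and have symmetry dimension 8.

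*Proof.* In both cases $\mathfrak h_{\mathbb C}$ contains a Cartan subalgebra of $\mathfrak k_{\mathbb C}$. Its weights on $V^{1,0}$ are $\varepsilon_1,\varepsilon_2,\varepsilon_3$, with sum zero. The weights $\pm\varepsilon_j$ have multiplicity one in $\mathfrak g_{\mathbb C}$; let $X_j^\pm$ be weight vectors. By non-degeneracy, $[X_i^\pm,X_j^\pm]$ is a nonzero multiple of $X_k^\mp$ whenever $\{i,j,k\}=\{1,2,3\}$.

A nonzero ideal is not contained in $\mathfrak h_{\mathbb C}$, since the isotropy representation is faithful. So it contains one of the $X_j^\pm$, hence all of them, and it is not abelian. Thus $\mathfrak g_{\mathbb C}$ is semisimple of dimension 10 or 8, so it is $\mathfrak{so}_5$ or $\mathfrak{sl}_3$.

In the second case $\mathfrak h$ is a Cartan subalgebra of $\mathfrak g$ with roots $\pm\varepsilon_j$. No root is real, because conjugation exchanges $V^{1,0}$ and $V^{0,1}$. Each of the three real forms of $\mathfrak{sl}_3$ has exactly one class of such Cartan subalgebras.

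There are exactly two triples of roots with sum zero. They give a pair $\pm J$ of non-degenerate structures. An automorphism exchanges the two: entrywise conjugation in the unitary cases, and a reflection normalising $SO(2)$ in the split case.

Finally, suppose a space of type I had a larger symmetry algebra $\tilde{\mathfrak g}$. Then $(\tilde{\mathfrak g}/\mathfrak g)_{\mathbb C}$ would be a nonzero $\mathfrak{sl}_3$-module with weights among those of $(\mathfrak k/\mathfrak h)_{\mathbb C}$. These are the $\varepsilon_i-\varepsilon_j$ with $i\neq j$, which are nonzero and lie in the root lattice of $\mathfrak g$. But a nonzero module with weights in the root lattice has a zero weight. ∎

**Lemma 5.** $\mathfrak h\ne\langle m,z\rangle$.

*Proof.* Suppose otherwise. Let $\mathfrak g^{(j)}\subset\mathfrak g_{\mathbb C}$ be the eigenspace of $\operatorname{ad}m$ with eigenvalue $ij$. Then $\mathfrak g^{(0)}=\mathfrak h_{\mathbb C}$ and $V^{1,0}=\mathfrak g^{(1)}\oplus\mathfrak g^{(-2)}$. Since $z$ is nilpotent, there is a linear form $\chi$ on $\mathfrak h_{\mathbb C}$ such that each $Y\in\mathfrak h_{\mathbb C}$ has the single eigenvalue $j\chi(Y)$ on $\mathfrak g^{(j)}$.

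Choose a basis $x,x'$ of $\mathfrak g^{(1)}$ with $[z,x]=0$. Then $X_+=[x,x']$ spans $\mathfrak g^{(2)}$. Let $X_-$ span $\mathfrak g^{(-2)}$, and put $Y=[X_+,X_-]$. On $\mathfrak g^{(1)}$ we have $\operatorname{ad}Y=\operatorname{ad}X_+\operatorname{ad}X_-$, which is invertible by non-degeneracy. So $\chi(Y)\neq0$.

Put $y=[X_-,x']$ and $Y'=[x,y]$. Modulo $x$,
$$\chi(Y)x'\equiv[X_+,y]=[Y',x']+[x,[x',y]]\equiv\chi(Y')x'.$$
On the other hand,
$$2\chi(Y')X_+=[[x,y],X_+]=[x,[y,X_+]]=-\chi(Y)X_+.$$
Together these give $\chi(Y)=0$, a contradiction. ∎

## 4. Isotropy containing $\mathfrak u$

We show that the leading terms of the symmetries form a graded subalgebra of $\mathfrak g_2$. Passing to a graded subalgebra of the flat model is an idea used for parabolic geometries in [KT]. Here the filtration comes from the isotropy.

**Proposition 6.** Let $p$ be regular, and let $\mathfrak h=\mathfrak h_p$ be $\mathfrak u$, $\mathfrak n$ or $\mathbb Rm\ltimes\mathfrak n$. Assume one of the following:

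(a) $\mathfrak g_p$ is transitive;

(b) $\mathfrak g_p$ is as in Lemma 1, and $\operatorname{grad}f$ is null on a neighbourhood of $p$.

Then (a) holds, $\mathfrak h=\mathfrak u$, and the germ of $J$ is of type II.

*Proof.* **Step 1: a reduction of $P$.** In case (a), let $P'$ be the local orbit of the chosen frame under the lifted symmetries, and put $f=0$. In case (b), let $P'$ be the 9-dimensional bundle of frames in which $\operatorname{grad}f=e_1$. Then $\mathfrak h=\mathfrak n$, and the symmetries have 8-dimensional orbits in $P'$.

In both cases the isotropy equals $\mathfrak h$ in every frame of $P'$. Every invariant function on $P'$ is locally a function of $f$. A dot will denote $d/df$, taken to be zero in case (a).

The space $\mathfrak w=\varpi(T_uP')$ projects onto $V$, meets $\mathfrak k$ in $\mathfrak h$, and is $\mathfrak h$-invariant. Indeed, in case (a) it is $\mathfrak g_p$. In case (b) it is $\{A+x:\nabla_x\operatorname{grad}f=Ae_1\}$, and $\nabla\operatorname{grad}f$ is $\mathfrak h$-invariant. Hence
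$$\mathfrak w=\mathfrak h\oplus\{x+S(x):x\in V\},$$
where $S$ takes values in a fixed graded complement of $\mathfrak h$ in $\mathfrak k$. As a map $V\to\mathfrak k/\mathfrak h$, it is $\mathfrak h$-equivariant.

**Step 2: $S$ has weights $\ge0$.** Let $S^-$ be a homogeneous component of negative weight. It is equivariant, so it is determined by its restriction to $V_{-1}$. That restriction takes values in $\mathfrak k_{-2}$.

Suppose $\mathfrak h=\mathfrak u$, and let $x\in V_{-1}$. From $v^3x=0$ we get $(\operatorname{ad}v)^3S^-(x)\in\mathfrak u$, so $(\operatorname{ad}v)^4S^-(x)=0$. Since $(\operatorname{ad}v)^4$ is injective on $\mathfrak k_{-2}$, we get $S^-=0$.

Suppose $\mathfrak h\supset\mathfrak n$. Since $\dim\mathfrak k_{-2}=1$, the map $S^-$ kills some nonzero $x\in V_{-1}$. It therefore kills $\mathfrak k_1x=V_0$. Then $[v,S^-(y)]=S^-(vy)=0$ for all $y\in V_{-1}$, and again $S^-=0$.

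**Step 3: the algebra $\mathfrak g_2$.** Let $\tau$ be $T$ or $R$. By Lemma 3, $\tau=\tau_0+\tau_+$ on $P'$, with $\tau_0$ invariant under $\mathfrak k$ and $\tau_+$ of positive weights. Differentiating along $P'$ gives
$$\nabla_x\tau=S(x)\tau_++df(x)\,\dot\tau .$$
The covector $df$ is zero or has weight 1. So $\nabla T$ and $\nabla R$ have positive weights. The weight 0 parts of the Bianchi identities are therefore
$$\sum_{\rm cyc}R_0(x,y)w=\sum_{\rm cyc}T_0(T_0(x,y),w),\qquad \sum_{\rm cyc}R_0(T_0(x,y),w)=0.$$
Together with $\mathfrak k$-invariance, they say that (6), with $T_0,R_0$ in place of $T,R$, is a Lie bracket on all of $\mathfrak k\oplus V$. Call this algebra $\hat{\mathfrak g}$.

We have $T_0\neq0$. Otherwise $N$, which is a multiple of the antilinear part of $T$, would have positive weights. It would then map $\Lambda^2_{\mathbb C}V$ into $V_0\oplus V_1$.

Ideals of $\hat{\mathfrak g}$ are $\mathfrak k$-submodules, so the only possible proper nonzero ideal is $V$. In that case $V$ would be a non-abelian Lie algebra with an irreducible algebra of derivations, hence semisimple. Its derivation algebra would have dimension 6 and could not contain $\mathfrak k$.

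So $\hat{\mathfrak g}$ is simple, non-compact and 14-dimensional: it is split $\mathfrak g_2$. The grading by $s$ has dimensions $1,4,4,4,1$ and is the contact grading. Thus $\hat{\mathfrak g}_0=\mathbb Rs\oplus\mathfrak{sl}_2(\mathbb R)$, and $\hat{\mathfrak g}_{\pm1}$ are the modules of binary cubics.

**Step 4: the graded subalgebra.** Let $\mathfrak c\subset\hat{\mathfrak g}$ be spanned by the lowest-weight components of the elements of $\mathfrak w$. By Step 2,
$$\mathfrak c=\mathfrak h\oplus\{x+S_0(x):x\in V\},$$
where $S_0$ is the weight 0 part of $S$.

We claim that $\mathfrak c$ is a subalgebra. For constant $A,B\in\mathfrak h$ and $x,y\in V$, the fields $\varpi^{-1}(A+x+S(x))$ and $\varpi^{-1}(B+y+S(y))$ are tangent to $P'$. Applying $\varpi$ to their commutator gives
$$[A+x+S(x),\,B+y+S(y)]+df(x)\dot S(y)-df(y)\dot S(x)\in\mathfrak w,$$
where the bracket is given by (6). Let $A+x$ and $B+y$ have weights $j$ and $k$. Then this element has weights $\ge j+k$. Its component of weight $j+k$ is the $\hat{\mathfrak g}$-bracket of the two leading terms. This proves the claim.

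**Step 5: $\mathfrak h=\mathfrak u$.** Suppose $\mathfrak h\supset\mathfrak n$, so that $\mathfrak c_1=\hat{\mathfrak g}_1$. The plane $\mathfrak c_{-1}$ contains a cubic $y$ that is not a cube, and the $GL_2$-orbit of $y$ has dimension at least 3. By duality under the Killing form,
$$\dim\mathfrak c_0\geq\dim[y,\hat{\mathfrak g}_1]=\dim[\hat{\mathfrak g}_0,y]\ge3.$$
Hence $\dim\mathfrak c_0=3$ and $m\in\mathfrak c_0$.

Since $\mathfrak c_0$ preserves the plane $\mathfrak c_{-1}$, it does not contain $\mathfrak{sl}_2$. So it is a Borel subalgebra of $\mathfrak{gl}_2(\mathbb R)$, and its elements have real spectrum on $\hat{\mathfrak g}$. This is false for $m$. Therefore $\mathfrak h=\mathfrak u$, and case (b) is impossible.

**Step 6: the graded model.** Now $\mathfrak c_{-1},\mathfrak c_0,\mathfrak c_1,\mathfrak c_2$ have dimensions $2,2,3,1$, and $s\notin\mathfrak c_0$. So $\mathfrak c_0=\langle e,h+\lambda s\rangle$, where $e,h$ belong to a standard basis of $\mathfrak{sl}_2(\mathbb R)\subset\hat{\mathfrak g}_0$.

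The element $e$ has exactly one invariant subspace of each dimension in $\hat{\mathfrak g}_{\pm1}$. Label roots by their values on $(s,h)$. Then $\mathfrak c$ contains root vectors for the following roots, which we name as shown.

| $F$ | $E$ | $U_0$ | $U_1$ | $U_2$ | $U_3$ | $Z$ |
|---|---|---|---|---|---|---|
| $(-1,1)$ | $(1,-1)$ | $(-1,3)$ | $(0,2)$ | $(1,1)$ | $(2,0)$ | $(1,3)$ |

Together with $H=[E,F]$ they span $\mathfrak c$, and after scaling they satisfy (1). So $\mathfrak c\cong\mathfrak a$, graded by the first coordinate in the table.

We have $z\in\mathbb RU_3$ and $v\in\langle E,U_2,Z\rangle$. Since $v$ is injective on $V_{-1}$, we have $[v,U_0]\ne0$, so the $E$-coefficient of $v$ is nonzero. Applying a graded automorphism $\exp(t\operatorname{ad}U_1)$, we may assume that $v$ is a multiple of $E+\gamma Z$. Here $\gamma\neq0$, since $v^2F\ne0$ modulo $\mathfrak h$.

As $z=iv^2$, the operator $(\operatorname{ad}(E+\gamma Z))^{-2}\operatorname{ad}U_3$ on $V_{-1}$ is a real multiple of $J$. By (1), it sends
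$$F\mapsto-3U_0,\qquad U_0\mapsto 3\gamma^{-1}F.$$
Hence $\gamma>0$. Using the automorphisms $U_k\mapsto tU_k$, $Z\mapsto t^2Z$, we arrange $\gamma=1$ and $JF=U_0$. Since $J$ commutes with $v$, the graded model is $(\mathfrak a,\mathfrak b,i)$.

**Step 7: rigidity.** We show that $H^2(\mathfrak a,\mathfrak a)=0$. Write $\mathfrak r=S^3\oplus\mathbb RZ$ for the radical, where $S^k$ is the irreducible $\mathfrak{sl}_2$-module of dimension $k+1$. By the Hochschild–Serre theorem [HS],
$$H^2(\mathfrak a,\mathfrak a)=H^2(\mathfrak r,\mathfrak a)^{\mathfrak{sl}_2}.$$
We have $\Lambda^2\mathfrak r=S^4\oplus S^0\oplus S^3$ and $\mathfrak a=S^2\oplus S^3\oplus S^0$. So the invariant 2-cochains form a plane. One basis element is the bracket of $\mathfrak r$, which is the coboundary of the inclusion. The other is $\phi(Z,U_k)=U_k$. It is not closed, since $d\phi(Z,U_0,U_3)=-2[U_0,U_3]$. This proves the vanishing.

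The algebra $\mathfrak g_p=\mathfrak w$ is filtered by weight, with associated graded algebra $\mathfrak a$. Write its bracket as that of $\mathfrak a$ plus terms of positive weight. The lowest such term is a cocycle, so a change of basis of that weight removes it. After finitely many steps we get an isomorphism $\mathfrak g_p\cong\mathfrak a$ inducing the identity on the graded algebra.

The image of $\mathfrak h$ contains $\mathfrak a_2=\mathbb RU_3$ and an element of $E+Z+\mathfrak a_2$. So it is $\mathfrak b$.

**Step 8: the complex structure.** On $\mathfrak a/\mathfrak b$, the operator $J-i$ has positive weights. Put $Q=(J+i)^{-1}(i-J)$. Then $Q$ is antilinear, has positive weights, commutes with $\nu$, and satisfies $J=(1+Q)i(1+Q)^{-1}$. Hence $Q=Q_{r,c}$ for some $r,c\in\mathbb C$.

The element $U_2$ normalises $\mathfrak b$. It maps $V_{-1}$ to $V_0$ by $w_1\mapsto-2i(w_1+\bar w_1)$. Comparing terms of weight 1, we find that
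$$\exp(t\operatorname{ad}U_2)\ \text{ replaces } r \text{ by } r-2it. \tag{8}$$
So we can make $r$ real. ∎

**Corollary 7.** Suppose $\mathfrak g_p$ is transitive and $\mathfrak h_p$ properly contains a 2-dimensional algebra of nilpotent operators. Then $J$ is flat near $p$. In particular, the example of [KW′] is locally isomorphic to $S^{2,4}$.

*Proof.* Lemma 2 leaves only $\mathfrak n$, $\mathbb Rm\ltimes\mathfrak n$ and $\mathfrak k=\mathfrak{su}(1,2)$. Proposition 6 excludes the first two. The isotropy in [KW′] is $\langle s,v,z\rangle$, so the hypothesis holds there. ∎

### Proof of Theorem A(2)

*Non-degeneracy.* For $J_{0,0}$, the brackets (1) give
$$N(F,H)=4F,\qquad N(F,2Z)=4H,\qquad N(H,2Z)=8Z.$$
The Nijenhuis tensor of $J_{r,c}$ differs from this one by terms of positive weight, so it is also surjective.

*Automorphisms.* Let $\delta_\lambda$ act on $\mathfrak a_j$ by $\lambda^j$. It preserves $\mathfrak b$, has determinant $\lambda^3$, and carries $J_{r,c}$ to $J_{\lambda r,\lambda^2c}$.

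Conversely, let $\varphi$ be an automorphism of $(\mathfrak a,\mathfrak b)$ carrying $J_{r,c}$ to $J_{r',c'}$, with $r,r'$ real. It preserves the filtration, because
$$\mathfrak a_{\ge0}=\mathfrak b+[\mathfrak b,\mathfrak a],\qquad \mathfrak a_{\ge1}=\mathfrak b+[\mathfrak b,\mathfrak a_{\ge0}],\qquad \mathfrak a_2=\mathfrak b\cap\mathfrak r .$$
The induced graded automorphism is complex linear on $\mathfrak a_{-1}$ and preserves $\mathbb RU_0=\mathfrak a_{-1}\cap\mathfrak r$. So it acts on $\mathfrak a_{-1}$ by a real scalar $\lambda^{-1}$. It multiplies $E+Z$ by a scalar, and passing to $\mathfrak a/\mathfrak r$ shows that this scalar is $\lambda$. Since $F$, $U_0$ and $E+Z$ generate $\mathfrak a$, the graded automorphism is $\delta_\lambda$.

Thus $\delta_\lambda^{-1}\varphi$ is the exponential of a derivation of positive weights. By Whitehead's lemma, every derivation is an inner one plus one that kills $\mathfrak{sl}_2$. The latter has weight 0, by Schur's lemma. As $Z$ is central, it follows that
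$$\delta_\lambda^{-1}\varphi\in\exp(\operatorname{ad}\mathfrak a_{\ge1})=\exp(\mathbb R\operatorname{ad}U_2)\exp(\operatorname{ad}\mathfrak b).$$
The last factor fixes $J_{r,c}$. By (8) the $U_2$-factor is trivial, since $r$ and $r'$ are real. Hence
$$(r',c')=(\lambda r,\lambda^2c),\qquad\det\varphi=\lambda^3. \tag{9}$$

*The full symmetry algebra.* The structure $J_{0,0}$ has the additional symmetries $\delta_\lambda$, so it is flat by Corollary 7.

Suppose $J_{r,c}$ has symmetry algebra larger than $\mathfrak a$. By Corollary 7 that algebra is split $\mathfrak g_2$. Since $\mathfrak a$ is perfect and not semisimple, (S) gives $\mathfrak a_{\mathbb C}=[\mathfrak p,\mathfrak p]$ for a maximal parabolic $\mathfrak p$. So the normaliser of $\mathfrak a$ is a real form of $\mathfrak p$.

As $\mathfrak a$ is transitive, this normaliser contains an element $Y\notin\mathfrak a$ vanishing at the base point. Since $\mathfrak p$ is not unimodular, $\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak a})\neq0$. The flow of $Y$ gives automorphisms of $(\mathfrak a,\mathfrak b,J_{r,c})$ with $|\det|\neq1$. By (9), $(r,c)=(0,0)$.

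For all other parameters the full symmetry algebra is therefore $\mathfrak a$. A local isomorphism between two such structures induces an automorphism $\varphi$ as above, and (9) completes the proof. ∎

## 5. The intransitive case

Consider the open set of regular points where $\mathfrak g_p$ is intransitive and $\dim\mathfrak g_p\ge8$. Lemma 1 applies there. By Proposition 6, the relatively closed subset where $\operatorname{grad}f$ is null has empty interior. Define $M^\circ$ by removing this subset from the set of regular points.

Let $p\in M^\circ$ be such an intransitive point. Then $\mathfrak h=\mathfrak h_p$ is $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$, which we identify with $\operatorname{Im}\mathbb A$. As $\mathfrak h$-modules,
$$T_pM=\mathbb A\oplus\mathbb R^2,\qquad \mathfrak g_p=\mathfrak h\oplus\mathbb A\oplus\mathbb R\xi.$$

**The form of $J$.** The field $J\xi$ commutes with $\mathfrak h$ and is transverse to the orbit at $p$. So its integral curve through $p$ consists of zeros of $\mathfrak h$. Moving this curve by the symmetries identifies $M$ locally with the product of an orbit and an interval, with $J\xi=\partial_t$ along the curve.

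Since $J$ commutes with $\mathfrak h$, it preserves $\mathbb A$ and acts there as right multiplication by some $q(t)$ with $q^2=-1$. This is (4).

**The brackets.** We have $\Lambda^2\mathbb A\cong\mathfrak h\oplus\mathbb R^3$. As in [AKW], equivariance gives
$$[x,y]=\lambda\operatorname{Im}(x\bar y)+\operatorname{Re}(xb\bar y)\xi,\qquad[\xi,x]=xa,$$
with $\lambda\in\mathbb R$, $b\in\operatorname{Im}\mathbb A$ and $a\in\mathbb A$. We compute $N$ using left-invariant fields and $\partial_t$, modulo $\mathfrak h$. With $\beta=\frac12(b+qbq)$, this gives
$$N(x,y)=-2\operatorname{Re}(x\beta\bar y)\,\xi-2\operatorname{Re}(xq\beta\bar y)\,\partial_t. \tag{10}$$
In particular $b\neq0$.

Put $\Theta(x,y,w)=\sum_{\rm cyc}\operatorname{Im}(x\bar y)w$. Then
$$\sum_{\rm cyc}\operatorname{Re}(xb\bar y)\,w=-\tfrac13\Theta(x,y,w)\,b.$$
For $\mathbb H$, both sides are equivariant maps on the irreducible module $\Lambda^3\mathbb H$. Both equal $-b$ on $(i,j,k)$, where $\Theta=3$. The identity for $\mathbb H_s$ follows by complexification.

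The Jacobi identity is therefore equivalent to
$$ba=3\lambda,\qquad ab+b\bar a=0,\qquad\lambda\operatorname{Re}a=0.$$
The first equation comes from triples $(x,y,w)$, and the others from $(\xi,x,y)$.

If $b^2\ne0$, the first equation gives $a=\mu b$ with $\mu$ real. If $b^2=0$, it gives $\lambda=0$ and $ba=\bar ab=0$. The second equation then reads $4(\operatorname{Re}a)b=0$. So $ab=ba=0$, which in $M_2(\mathbb R)$ again forces $a=\mu b$. Conversely, $a=\mu b$ and $\lambda=\mu b^2/3$ solve all three equations. This is (2).

The substitution $x\mapsto xg$, $\xi\mapsto\kappa\xi$, with $g\in\mathbb A^\times$ and $\kappa\in\mathbb R^\times$, replaces $(b,\mu)$ by
$$\bigl(\kappa^{-1}gb\bar g,\ \ \mu\kappa^2/(g\bar g)\bigr).$$
This reduces $(b,\mu)$ to the nine listed cases. In the five cases with $\mu b^2=0$, the space $\mathbb A\oplus\mathbb R\xi$ is a nilpotent ideal. In the other four, every nonzero ideal meets $\mathbb A$, hence contains $\mathfrak h$, hence is everything. In those cases $\mathfrak g$ is a real form of $\mathfrak{sl}_3$.

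**Non-degeneracy.** Besides (10), we have
$$N(\xi,x)=xq'-\mu\,xqbq-\mu\,xb=x(q'-2\mu\beta).$$
So (3) is necessary. Assume (3). Nonzero elements anticommuting with $q$ are invertible, so $\epsilon=\beta^2$ is a nonzero real number. In the complex basis $X_1=1$, $X_2=\beta$, $X_3=\xi$,
$$N(X_2,X_3)=-\epsilon\rho X_1,\qquad N(X_3,X_1)=\rho X_2,\qquad N(X_1,X_2)=2\epsilon X_3.$$
Hence $J$ is non-degenerate.

By (5), the spectrum of $C(C^*)^{-1}$ is an invariant up to a common factor. Here it is proportional to $(\rho/\bar\rho,\ \rho/\bar\rho,\ 1)$. So every local symmetry preserves the function $\rho/\bar\rho$.

**Proof of Theorem A.** Let $p\in M^\circ$ and $\dim\mathfrak g_p=8$. If $\mathfrak g_p$ is intransitive, we have just shown that $J$ is of type III. If it is transitive, then by Lemma 2 the isotropy is a Cartan subalgebra, $\langle m,z\rangle$ or $\mathfrak u$. Lemmas 4 and 5 and Proposition 6 then give type I or II.

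Parts (1) and (2) were proved above. For part (3), suppose $\dim\mathfrak g_p>8$. By Theorem B, whose proof below does not use (3), a neighbourhood of $p$ is locally homogeneous. So $\rho/\bar\rho$ is constant there. ∎

## 6. Proof of Theorem B

The algebra $\mathfrak s$ embeds in every $\mathfrak g_p$. At a regular point, $\mathfrak g_p$ is transitive by Lemma 1. By Lemma 2 and Proposition 6, $\mathfrak h_p$ is 3-dimensional simple, a real form of $\mathfrak{gl}_2$, or $\mathfrak k$.

Suppose $\dim\mathfrak g_p=14$ at every regular point. By (7), the tensors $T$ and $R$ of any local $K$-structure as in §2 are $\mathfrak k$-invariant and parallel on a dense set, hence everywhere. So $\varpi$ has constant structure functions, and $\dim\mathfrak g_p=14$ at all points. By [K], $J$ is flat everywhere.

Otherwise $\dim\mathfrak g_p\in\{9,10\}$ at some regular point. By Lemma 4 and (S), $\mathfrak s=\mathfrak g_p$ there. The orbit $O$ of this point under the local flows of $\mathfrak s$ is open. It remains to show that $O$ is closed.

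Let $p_n\in O$ converge to $p_\infty$, and fix $\Omega$ and $P$ near $p_\infty$. The germs of $J$ at the $p_n$ are isomorphic, and isomorphisms preserve $\Omega$ up to a cube root of unity. After passing to a subsequence, the germs of $P$ at the $p_n$ are isomorphic too.

Fix a frame $u_1$ over $p_1$. Choose $\ell$ so that the equations (7) with $k<\ell$ already define $j_{u_1}(\mathfrak s)$. Put
$$\tau=(\nabla^kT,\nabla^kR)_{k\le\ell},\qquad\tau_1=\tau(u_1).$$
The annihilator of $\tau_1$ is the reductive algebra $\mathfrak h=\mathfrak h_{p_1}$.

*The orbit $K\tau_1$ is closed.* By Mostow [Mo], the tensor space has a Euclidean inner product for which both $\mathfrak k$ and $\mathfrak h$ are stable under transposition. By Richardson and Slodowy [RS, §4], the orbit is closed if $(X\tau_1,\tau_1)=0$ for all $X\in\mathfrak k$.

This condition holds for $X\in\mathfrak h$. It holds on $[\mathfrak h,\mathfrak k]$, since for $Y\in\mathfrak h$,
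$$([Y,X]\tau_1,\tau_1)=(X\tau_1,Y^t\tau_1)=0.$$
Now $\mathfrak k$ is the sum of $[\mathfrak h,\mathfrak k]$ and the centraliser of $\mathfrak h$. The centraliser lies in $\mathfrak h$ unless $\mathfrak h$ is a block $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. In that case it is the line spanned by $\operatorname{diag}(i,i,-2i)$. This line is stable under transposition and has imaginary spectrum, so it acts skew-symmetrically. Thus the condition holds on all of $\mathfrak k$.

*Conclusion.* Choose frames $u_n$ over $p_n$ converging to a frame over $p_\infty$. The values $\tau(u_n)$ lie in $K\tau_1$. As this orbit is closed, they converge in it, and it is homeomorphic to $K/\operatorname{Stab}(\tau_1)$. After modifying the $u_n$ by a convergent sequence in $K$, we may assume that $\tau(u_n)=\tau_1$ and $u_n\to u_\infty$.

By (7), $j_{u_n}(\mathfrak s)\subset j_{u_1}(\mathfrak s)$ for all $n$. Hence $j_{u_\infty}(\mathfrak s)\subset j_{u_1}(\mathfrak s)$. Equality holds because $j_{u_\infty}$ is injective. So $\mathfrak s$ is transitive at $p_\infty$. The orbit of $p_\infty$ is then open and meets $O$, so $p_\infty\in O$. ∎

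## 7. Proof of Theorem C

Let $\mathfrak s$ be the Lie algebra of $\operatorname{Aut}(M,J)$. Write $\mathfrak s_p$ for its isotropy and $\mathfrak s(p)$ for its image in $T_pM$. We begin with a recurrence argument of Borel density type, as in [Zi].

**Step 1: recurrence.** Let $\mathfrak i$ be the span of those $X\in\mathfrak s$ for which $\operatorname{ad}X$ has real spectrum. It is an ideal. It contains the nilradical and all non-compact simple factors of a Levi subalgebra.

For such an $X$, every orbit of $\exp(t\operatorname{ad}X)$ in a Grassmannian of $\mathfrak s$ converges to a fixed point as $t\to\infty$. The equivariant map $p\mapsto\mathfrak s_p$ pushes the canonical volume forward to a finite invariant measure. By Poincaré recurrence, this measure is concentrated on fixed points. So $[\mathfrak i,\mathfrak s_p]\subset\mathfrak s_p$ for almost every $p$.

Choose such a point $p\in M^\circ$ near which the orbit dimension of $\mathfrak s$ is constant. Then $\dim\mathfrak s_p\ge2$, and $\dim\mathfrak s(p)\ge5$ by Lemma 1.

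The elements of $\mathfrak k$ that annihilate a given complex plane form a space of dimension at most 1. By taking adjoints, the same holds for those with image in a given complex line. Since $\mathfrak s_p$ annihilates $\mathfrak i(p)$, the latter lies in a complex line $L$. The algebra $\mathfrak i\cap\mathfrak s_p$ maps $\mathfrak s(p)$ into $L$, hence maps all of $T_pM$ into $L$. So
$$\dim(\mathfrak i\cap\mathfrak s_p)\le1.$$
This intersection is an ideal of $\mathfrak i$ of codimension at most 2. Thus $\mathfrak i$ is solvable of dimension at most 3. It follows that a Levi subalgebra $\mathfrak l$ of $\mathfrak s$ is compact, and that the nilradical has dimension at most 3.

**Step 2: the algebra.** There are four cases.

- If $\dim\mathfrak g_p=8$, then $\mathfrak s=\mathfrak g_p$. The non-simple algebras in Theorem A have 5-dimensional nilradical, so $\mathfrak s=\mathfrak{su}(3)$.
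- If $\dim\mathfrak g_p=10$, then (S) gives $\mathfrak s=\mathfrak g_p=\mathfrak{sp}(2)$.
- If $\dim\mathfrak g_p=14$, then $\mathfrak s$ is compact $\mathfrak g_2$ or $\mathfrak{su}(3)$. The other subalgebras allowed by (S) have nilradical of dimension at least 4.
- If $\dim\mathfrak g_p=9$, then $\mathfrak h_p$ is simple. If $\mathfrak s_p\ne\mathfrak h_p$, then $\mathfrak s_p$ is a Borel subalgebra of $\mathfrak{sl}_2(\mathbb R)$. It then lies in $\mathfrak i$, contrary to Step 1. So $\mathfrak s_p$ is simple, $\mathfrak i\cap\mathfrak s_p=0$ and $\dim\mathfrak i\le2$.

  The compact algebra $\mathfrak l$ therefore acts trivially on the nilradical, and hence on the radical. So the radical embeds in the space of $\mathfrak s_p$-fixed vectors of $\mathfrak s(p)$. This space has dimension at most $\dim\mathfrak s(p)-4=\dim\mathfrak s-7$. Thus $\dim\mathfrak l\geq7$, and $\mathfrak s$ is $\mathfrak{su}(3)$, $\mathfrak u(3)$ or $\mathfrak{su}(2)^3$.

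**Step 3: the manifold.** If $\mathfrak s$ is semisimple, the connected group is compact, so an open orbit is all of $M$. For $\mathfrak g_2$ and $\mathfrak{sp}(2)$, this gives the finite covers $S^6$ and $\mathbb CP^3$ of [K] and [KW]. For transitive $\mathfrak{su}(3)$, it gives $SU(3)/T^2$.

For $\mathfrak{su}(2)^3$, the isotropy module is a sum of adjoint and trivial modules. It is complex and faithful, so it is twice the adjoint module. The isotropy is then diagonal, and the cover is $S^3\times S^3$.

For $\mathfrak u(3)$, the action is transitive by Theorem B. The isotropy fixes a tangent vector, so its module is $\mathbb C^2\oplus\mathbb C$, and it is the standard $\mathfrak{su}(2)\subset\mathfrak{su}(3)$. Hence $M=(S^5\times\mathbb R)/\Gamma$, with $\Gamma$ discrete and cocompact in $U(1)\times\mathbb R$. An infinite cyclic subgroup of finite index gives the cover $S^5\times S^1$.

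It remains to treat intransitive $\mathfrak{su}(3)$. By Lemma 1, the action of $SU(3)$ has cohomogeneity one, and the principal isotropy algebra is the standard $\mathfrak{su}(2)$. Every isotropy algebra is then conjugate to $\mathfrak{su}(2)$, $\mathfrak u(2)$ or $\mathfrak{su}(3)$.

An orbit with isotropy $\mathfrak u(2)$ would have as tangent space the irreducible complex $\mathfrak{su}(2)$-plane $W\subset T_pM$. The orbit would be almost complex, so $N(W,W)$ would be an invariant complex line in $W$. This is impossible.

So the orbits are points or lens spaces $S^5/\mathbb Z_k$. The lens spaces and $M$ are orientable, so there are no exceptional orbits. By Mostert's structure theorem [Mt], the orbit space is an interval or a circle.

- In the first case $M$ is the union of two discs in $\mathbb C^3$, glued by an equivariant map of $S^5$. Such a map is a scalar, so $M\cong S^6$.
- In the second case $M$ is an $S^5/\mathbb Z_k$-bundle over $S^1$ with connected structure group $U(1)$. So $M\cong(S^5/\mathbb Z_k)\times S^1$.

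Four of the five manifolds occur with their homogeneous nearly Kähler structures. For $S^5\times S^1$, take type III with $\mathbb A=\mathbb H$, $b=i$ and $\mu=1$, so that $\mathfrak g=\mathfrak{su}(3)$. Let $q\equiv j$ and $t\in\mathbb R/\mathbb Z$. ∎
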